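# Matrix Coherent States and the Field of $q$-Cuntz Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen and Werner classified the representations of the $q$-canonical commutation relations generated by a joint eigenvector of the annihilation operators. We extend their theorem, for all $|q|<1$, to eigenvalues which are tuples of non-commuting matrices. An irreducible tuple $Z$ occurs if and only if an explicit radius $r(Z)$ is at most $1$. For $r(Z)<1$ it gives only multiples of the Fock representation. For $r(Z)=1$ it gives a unique irreducible representation, which determines $Z$ up to similarity. We then construct isomorphisms of the Cuntz algebra onto the $q$-Cuntz algebras which commute with the unitary group, depend differentiably on $q$, and preserve the peripheral coherent states. Finally we compute the limits of these algebras at $q=\pm1$. With two or more generators, the field of universal algebras is continuous at $+1$ and discontinuous at $-1$. An irreducible representation at $q=-1$ is a limit from $q>-1$ exactly when its central bilinear form has Hilbert–Schmidt norm at most $1$.

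## 1. Introduction

This paper concerns the relations
$$a(f)a^\dagger(g)=(1-q)\langle f,g\rangle 1+q\,a^\dagger(g)a(f),\qquad f,g\in\mathcal H,\tag{1}$$
where $\mathcal H$ is a Hilbert space. Up to normalization they are the interpolation between Fermi and Bose statistics considered by Greenberg [Gre] and by Bożejko and Speicher [BS]. At $q=0$ they define the Toeplitz extension of the Cuntz algebra [Cun]. We write $\mathcal E_{\mathcal H}(q)$ for their universal C\*-algebra.

Jørgensen and Werner [JW] proved that a representation with a cyclic vector satisfying $a(f)\Omega_\varphi=\langle f,\varphi\rangle\Omega_\varphi$ exists exactly when $\|\varphi\|\le1$. The interior points of the ball give the Fock representation. The boundary points, called *peripheral*, give inequivalent irreducible representations of one simple quotient, the $q$-Cuntz algebra $\mathcal O_{\mathcal H}(q)$. For $q=0$ there is a matrix version of this picture, the theory of finitely correlated representations [FNW, BJKW, DKS]. It rests on the dilation of row contractions to isometries with orthogonal ranges, which is special to $q=0$.

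Conjecture C of [JW] asserts that the polar decomposition of the generators identifies $\mathcal E_{\mathcal H}(q)$ with $\mathcal E_{\mathcal H}(0)$. This was shown for $|q|<\sqrt2-1$ in [JSW]. It holds up to $|q|\approx0.44$ in the Fock representation [DN], and hence for the $q$-Cuntz algebras [JW, Theorem 12]. For all $|q|<1$, Kennedy and Nica [KN] embedded the Fock algebra in the Cuntz–Toeplitz algebra, and Kuzmin [Kuz] proved that the two are isomorphic. Kuzmin's isomorphism comes from classification theorems, which do not control symmetries, states, or the dependence on $q$. The behaviour as $q\to\pm1$ was settled for one generator by Nagy and Nica [NN]. For several generators the algebra at $q=-1$ is described in [JW, PST], and [JW] ends by asking whether its non-coherent states belong to continuous fields of states.

Our first aim is the matrix version of the coherent state theorem for all $|q|<1$ (Sections 2 and 3). The tool is a non-commutative $q$-exponential series, whose inverse is entire and whose quotients have coefficients of a definite sign. In Section 4 the same series gives a differential equation in $q$ for the generators. Its solution trivializes the field of $q$-Cuntz algebras over $(-1,1)$, equivariantly and with the peripheral coherent states held fixed. The resulting formula differs from that of Conjecture C by an invariant unitary. We do not remove this unitary, so the conjecture in its literal form is not decided here. In Section 5 we determine both boundary fibres of the field and answer the closing question of [JW].

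All representations are unital \*-representations by bounded operators. Except in one remark, $d=\dim\mathcal H$ is finite. Results of [JW] are numbered as in the arXiv version.

## 2. $q$-relations and matrix coherent states

Let $|q|<1$, fix an orthonormal basis $e_1,\dots,e_d$, and put $a_i=a(e_i)$. A *tuple* is a family $Z=(Z_1,\dots,Z_d)$ of bounded operators on a Hilbert space. For a word $\alpha=i_1\cdots i_n$ we write
$$e_\alpha=e_{i_1}\otimes\dots\otimes e_{i_n},\qquad Z_\alpha=Z_{i_n}\cdots Z_{i_1}.$$
By (1), the Wick monomials $a_\alpha^*a_\beta$ span a dense subspace of $\mathcal E_{\mathcal H}(q)$.

We recall the Fock representation $\pi_0$. On $\mathcal H^{\otimes n}$ the operator
$$G_n=(1-q)^n\sum_{\sigma\in S_n}q^{\operatorname{inv}(\sigma)}\sigma$$
is positive definite [BS, Zag]. The Fock space $\mathcal F_q$ is the Hilbert sum of the spaces $\mathcal H^{\otimes n}$ with the inner products $\langle\,\cdot\,,G_n\,\cdot\,\rangle$. On the $n$-th level,
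$$a_i^*w=e_i\otimes w,\qquad a_i=G_{n-1}^{-1}\,l_i\,G_n,\tag{2}$$
where $l_i(e_j\otimes w)=\delta_{ij}w$.

Let $\rho=(\sum_ia_i^*a_i)^{1/2}$. By [DN, Lemmas 3.1 and 4.1], on each level $n\ge1$ we have $G_n=(1\otimes G_{n-1})\rho^2$, and the spectrum of $\rho^2$ lies between
$$c_q=C_q\prod_{k\ge1}\frac{1-|q|^k}{1+|q|^k}\qquad\text{and}\qquad C_q=\frac{1-q}{1-|q|}.$$
It follows by induction that
$$c_q^{\,n}\le G_n\le C_q^{\,n}.\tag{3}$$
In any representation, a vector annihilated by all $a_i$ is a *Fock vector*, and $P_0$ denotes the projection onto these vectors. They generate a multiple of $\pi_0$.

The *radius* of a tuple is
$$r(Z)=\limsup_{n\to\infty}\Big\|\sum_{|\alpha|=|\beta|=n}(G_n^{-1})_{\alpha\beta}Z_\alpha^*Z_\beta\Big\|^{1/2n}.$$
It is finite by (3), is invariant under similarity, and satisfies $r(sZ)=|s|\,r(Z)$.

Let $Z$ act on a finite dimensional space $E$, and let $\pi$ be a representation on $K$. An *eigenmap* for $Z$ is a linear map $\iota:E\to K$ with
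$$\pi(a_i)\,\iota=\iota\,Z_i\qquad(i=1,\dots,d).$$
We call $\pi$ *$Z$-coherent* if it has an injective eigenmap with cyclic range. We call $Z$ *irreducible* if $E\neq0$ and the $Z_i$ have no non-trivial common invariant subspace. In that case every non-zero eigenmap is injective.

**1 Theorem.** *Let $|q|<1$, and let $Z$ be an irreducible tuple of matrices.*

1. *A $Z$-coherent representation exists if and only if $r(Z)\le1$.*
2. *If $r(Z)<1$, then $\pi_0$ is $Z$-coherent, and every $Z$-coherent representation is a multiple of $\pi_0$.*
3. *If $r(Z)=1$, there is exactly one $Z$-coherent representation $\pi_Z$ up to unitary equivalence. It is irreducible and has no non-zero Fock vectors. Two such representations $\pi_Z,\pi_{Z'}$ are equivalent if and only if $Z$ and $Z'$ are similar.*

For $Z_i=\langle e_i,\varphi\rangle$ we have $G_n\varphi^{\otimes n}=(q;q)_n\varphi^{\otimes n}$, where $(z;q)_n=\prod_{k=0}^{n-1}(1-zq^k)$. Hence $r(Z)=\|\varphi\|$, and the case $\dim E=1$ is the theorem of [JW].

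The proof uses formal series $\kappa=(\kappa_n)_{n\ge0}$ with $\kappa_n\in\mathcal B(\mathcal H^{\otimes n})$, multiplied by the rule $(\kappa\kappa')_n=\sum_k\kappa_k\otimes\kappa'_{n-k}$. We write $\kappa^{(s)}=(s^n\kappa_n)_n$. For tuples $X$ on $E'$ and $Z$ on $E$, a series acts on $Y\in\mathcal B(E,E')$ by
$$\kappa[X,Z](Y)=\sum_n\kappa_n[X,Z](Y),\qquad \kappa_n[X,Z](Y)=\sum_{|\alpha|=|\beta|=n}(\kappa_n)_{\alpha\beta}X_\alpha^*YZ_\beta .$$
Products of absolutely convergent series go to compositions. We abbreviate $\kappa[Z,Z]$ to $\kappa[Z]$.

Suppose all $\kappa_n\ge0$, and put $V_Z\xi=\bigoplus_n\sum_{|\beta|=n}\kappa_n^{1/2}e_\beta\otimes Z_\beta\xi$. If $V_X$ and $V_Z$ are bounded, and $N$ denotes the degree, then
$$\kappa^{(s)}[X,Z](Y)=V_X^*(s^N\otimes Y)V_Z\quad(|s|\le1),\qquad V_Z^*V_Z=\kappa[Z](1).\tag{4}$$

Let $J$ reverse the order of the tensor factors. It commutes with $G_n$. The two series we need are
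$$\Phi_n=G_n^{-1},\qquad \Psi_n=(-1)^nq^{n(n-1)/2}JG_n^{-1}.$$
For $d=1$ they are Euler's two $q$-exponentials. Part (1) of the next Lemma is the familiar antipode identity of the braided tensor algebra, and products such as (5) go back to Zagier [Zag]. Related Wick expansions are given in [MPS].

**2 Lemma.**

1. *$\Psi\Phi=\Phi\Psi=1$.*
2. *For $|q|<t<1$ we have $\Phi^{(t)}\Psi=1-h$, where $h_0=0$ and $h_n$ is positive definite for all $n\geq1$.*
3. *The function $s\mapsto\Psi^{(s)}[X,Z]$ is entire. For $|s|\,r(X)r(Z)<1$ its value has the absolutely convergent inverse $\Phi^{(s)}[X,Z]$.*
4. *If $\Psi^{(s)}[Z]$ is invertible for all $|s|\le s_0$, then $s_0r(Z)^2<1$. If $r(Z)>0$, then $\|\Phi^{(t)}[Z](1)\|\to\infty$ as $t\uparrow r(Z)^{-2}$.*

**Proof.** Put $D_\tau=(\Psi^{(\tau)}\Phi)_nG_n$. Sort the permutations in $G_n$ by the set $I$ of factors which they move to the first $k$ places. This gives
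$$(G_k^{-1}\otimes G_{n-k}^{-1})G_n\,(f_1\otimes\dots\otimes f_n)=\sum_{|I|=k}q^{m(I)}f_I\otimes f_{I^c}.$$
Here $f_I$ is the product in increasing order, and $m(I)$ counts the pairs $j<i$ with $i\in I$, $j\notin I$. Since $m(I)+\binom k2=\sum_{i\in I}(i-1)$, we obtain
$$D_\tau(f_1\otimes\dots\otimes f_n)=\sum_I\ \prod_{i\in I}(-\tau q^{i-1})\ Jf_I\otimes f_{I^c}.$$
If $\gamma_k$ moves the $k$-th factor to the front, this says
$$D_\tau=(1-\tau q^{n-1}\gamma_n)\cdots(1-\tau q\gamma_2)\,(1-\tau)\qquad(n\ge1).\tag{5}$$
Taking $\tau=1$ gives $\Psi\Phi=1$. A series with constant term $1$ is invertible, so (1) follows.

For real $\tau$ with $|\tau q|<1$, the matrix $(1-\tau)^{-1}(\Psi^{(\tau)}\Phi)_n$ is Hermitian. By (5) it is polynomial in $\tau$ and invertible. It is positive definite at $\tau=0$, and therefore on the whole interval. So $(\Psi^{(1/t)}\Phi)_n$ is negative definite. Conjugation by $J$ reverses products of series and fixes $\Phi$ and $\Psi$. Hence $(\Phi\Psi^{(1/t)})_n$ is negative definite too, and multiplication by $t^n$ gives (2).

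By (3), $\|\Psi_n\|\le c_q^{-n}|q|^{n(n-1)/2}$, so $\Psi^{(s)}[X,Z]$ is entire. Equation (4), applied to a single term, gives
$$\|\Phi_n[X,Z]\|^2\le\|\Phi_n[X](1)\|\,\|\Phi_n[Z](1)\|.$$
This proves part (3). It also shows that the Taylor series $\Phi^{(s)}[Z]$ of $\Psi^{(s)}[Z]^{-1}$ has radius of convergence exactly $r(Z)^{-2}$.

Invertibility on a closed disc persists on a larger disc, which gives the first claim of part (4). If $\Phi^{(t)}[Z](1)$ stayed bounded, then by equation (4) the inverses $\Phi^{(s)}[Z]$ would be bounded on $|s|<r(Z)^{-2}$. Then $\Psi^{(s)}[Z]$ would be invertible on the closed disc, contrary to the first claim. ∎

In particular, for matrices with $r(Z)>0$, the number $r(Z)^{-2}$ is the smallest positive zero of the entire function $\det\Psi^{(t)}[Z]$.

**3 Lemma.** *Let $a=(a_1,\dots,a_d)$ be the annihilators in a representation on $K$. Let $Z$ be a tuple on $E$, and let $Y\in\mathcal B(E,K)$. Then, with $\Phi_{-1}=0$,*
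$$a_i\,\Phi_n[a,Z](Y)=\Phi_{n-1}[a,Z](Y)\,Z_i+q^n\,\Phi_n[a,Z](a_iY),\tag{6}$$
$$a_i\,\Psi[a,Z](Y)=\Psi^{(q)}[a,Z](a_iY-YZ_i).\tag{7}$$
*Moreover $\Psi[a](1)=P_0$ and $r(a)\le1$.*

**Proof.** Extend $a^\dagger(e_\alpha)=a_\alpha^*$ linearly to tensors. For $w\in\mathcal H^{\otimes n}$ the relations give
$$a_i\,a^\dagger(w)=a^\dagger(\pi_0(a_i)w)+q^na^\dagger(w)\,a_i.$$
Apply this to $\Phi_n[a,Z](Y)=\sum_\beta a^\dagger(G_n^{-1}e_\beta)YZ_\beta$. By (2), the first term retains only the words $\beta=i\beta'$, and for these $Z_\beta=Z_{\beta'}Z_i$. This is (6).

For $\Psi_n$ the reversal selects the words $\beta=\beta'i$ instead, with $Z_\beta=Z_iZ_{\beta'}$. Thus
$$a_i\Psi_n[a,Z](Y)=-q^{n-1}\Psi_{n-1}[a,Z](YZ_i)+q^n\Psi_n[a,Z](a_iY)\qquad(n\ge1),$$
and summation gives (7). By (7), the self-adjoint operator $\Psi[a](1)$ has its range in the Fock vectors. It also fixes each of them, so it equals $P_0$.

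Suppose that $t_0=r(a)^{-2}<1$. For $0<t<t_0$ put $M_t=\Phi^{(t)}[a](1)$. Then
$$\Psi^{(t)}[a](M_t)=1,\qquad a_iM_t=tM_ta_i+\Phi^{(qt)}[a](a_i).$$
As $t\uparrow t_0$ the last term stays bounded, while $\|M_t\|\to\infty$. Along a sequence $t\uparrow t_0$, the operators $M_t/\|M_t\|$ define a positive element $y$ of norm one in $\ell^\infty(\mathcal B(K))/c_0(\mathcal B(K))$. It satisfies
$$a_iy=t_0\,ya_i,\qquad 0=\Psi^{(t_0)}[a](y)=P_0\,y.$$
Take a continuous function $g$ which vanishes on $[0,t_0]$ and has $g(1)=1$. Then $a_ig(y)=g(t_0y)a_i=0$. The series for $P_0$ now gives $g(y)=P_0g(y)$, which is zero because $P_0y=0$. This contradicts $\|y\|=1$. ∎

For any eigenmap we have $\kappa_n[Z](\iota^*\iota)=\iota^*\kappa_n[a](1)\iota$. In particular,
$$\Psi[Z](\iota^*\iota)=\iota^*P_0\,\iota.\tag{8}$$

**Proof of Theorem 1, parts (1) and (2).** If $\iota$ is an injective eigenmap, then $\iota^*\iota$ is invertible, and so $r(Z)\le r(a)\le1$.

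For any tuple with $r(Z)<1$, define $W_Z:E\to\mathcal F_q\otimes E$ by
$$W_Z\,\xi=\sum_n\sum_{|\beta|=n}G_n^{-1}e_\beta\otimes Z_\beta\xi .\tag{9}$$
This is a $q$-analogue of Popescu's Poisson kernel [Pop]. We have $W_Z^*W_Z=\Phi[Z](1)\ge1$, and $(a_i\otimes1)W_Z=W_ZZ_i$ by (2). Some component of $W_Z$ is a non-zero eigenmap into $\mathcal F_q$. Since $\pi_0$ and $Z$ are irreducible, $\pi_0$ is $Z$-coherent.

In any $Z$-coherent representation, let $\iota'$ be the component of $\iota$ orthogonal to the subspace generated by the Fock vectors. By (8), $\Psi[Z](\iota'^*\iota')=0$. If $r(Z)<1$, then $\Psi[Z]$ is invertible, so $\iota'=0$. This proves (2).

Finally let $r(Z)=1$. As $s\uparrow1$, the maps $W_{sZ}/\|W_{sZ}\|$ define an eigenmap for $Z$ into an ultrapower of $\mathcal F_q\otimes E$. It has norm one because $\dim E<\infty$. Its range generates a $Z$-coherent representation. ∎

## 3. Peripheral matrix coherent states

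At $q=0$ the peripheral case is handled by Perron–Frobenius theory for the map $Y\mapsto\sum_iZ_i^*YZ_i$ [FNW, BJKW]. Lemma 2(2) supplies a substitute for this map. Fix $t\in(|q|,1)$ and the corresponding series $h$. For tuples of radius at most one, $h[X,Z]$ converges absolutely, and
$$\Psi^{(s)}[X,Z]=\Psi^{(st)}[X,Z]\circ\big(1-h^{(s)}[X,Z]\big)\qquad(|s|\le1).\tag{10}$$
The first factor on the right is invertible.

**4 Lemma.** *In a representation, let $E_0\subset E$ be finite dimensional subspaces invariant under the $a_i$. Suppose the tuple induced on $E/E_0$ has radius at least $1$. Then $E\ominus E_0$ contains a non-zero invariant subspace $E_1$ with $P_0E_1=0$.*

**Proof.** Let $Z$ be the restriction of $a$ to $E$, and $\iota$ the inclusion. By (8),
$$1-h[Z](1)=\Phi^{(t)}[Z](\iota^*P_0\iota)\ge\iota^*P_0\iota\ge0.\tag{11}$$
Let $p$ project onto $E\ominus E_0$. The quotient tuple is $Z''=pZp$, and $\kappa_n[Z''](Y)=p\,\kappa_n[Z](Y)\,p$ whenever $Y=pYp$. Hence $r(Z'')=1$, and $h[Z'']$ is a completely positive contraction.

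Suppose the spectral radius of $h[Z'']$ were less than one. Equation (4), applied to the powers of $h$, would give the same for every $h^{(s)}[Z'']$ with $|s|\le1$. Then (10) and Lemma 2(4) would give $r(Z'')<1$. So the spectral radius is one. By the Perron–Frobenius theorem for positive maps [EH], there is a state $\mu$ with $\mu\circ h[Z'']=\mu$.

Regard $\mu$ as a state on $\mathcal B(E)$ with support $p_1\le p$. Then $\mu(h[Z](p))=1$, and (11) forces
$$\mu(h[Z](1-p))=0,\qquad\mu(\iota^*P_0\iota)=0.$$
Also $\mu(h[Z](p-p_1))=\mu(p-p_1)=0$. Thus $\mu(h[Z](1-p_1))=0$. Since $h_1>0$, this implies $(1-p_1)Z_ip_1=0$. Take $E_1=p_1E$. ∎

**5 Lemma.** *Let $Z,Z'$ be irreducible matrix tuples of radius one on $E,E'$, with $\Psi[Z](1)=0$ and $\Psi[Z'](1)=0$. If $\|Y\|=1$ and $\Psi[Z',Z](Y)=0$, then $Y$ is unitary and $YZ_i=Z_i'Y$.*

**Proof.** Let $V,V'$ be the operators of (4) for $\kappa=h$. By (10) they are isometries, and $Y=V'^*(1\otimes Y)V$. Put $M=\ker(1-Y^*Y)\ne0$. For $\xi\in M$,
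$$\|\xi\|=\|V'^*(1\otimes Y)V\xi\|\le\|(1\otimes Y)V\xi\|\le\|\xi\|.$$
Equality in the last step means that $V\xi$ has its second tensor factor in $M$. Equality in the preceding step means that $(1\otimes Y)V\xi=V'Y\xi$. Since $h_1$ is invertible, the components of degree one give $Z_i\xi\in M$ and $YZ_i\xi=Z_i'Y\xi$. By irreducibility, $M=E$ and $YE=E'$. ∎

**Proof of Theorem 1, part (3).** Let $\pi$ be $Z$-coherent, and give $E$ the inner product for which $\iota$ is isometric. Lemma 4 with $E_0=0$ shows that $P_0\iota=0$. The vectors $a_\alpha^*\iota\xi$ are total and $P_0a_i^*=0$, so $P_0=0$. By (8), $\Psi[Z](1)=0$.

Let $\iota'$ be the eigenmap of a second $Z$-coherent representation. By the same argument $\Psi[Z](\iota'^*\iota')=0$, so $\iota'^*\iota'$ is a scalar by Lemma 5. After rescaling, both representations compress $a_\alpha^*a_\beta$ to $Z_\alpha^*Z_\beta$. Both ranges are cyclic, so the representations are equivalent. Similar tuples clearly have the same coherent representations.

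Now let $y$ intertwine $\pi_Z$ with $\pi_{Z'}$. Take isometric eigenmaps $\iota,\iota'$ as above, and put $Y=\iota'^*y\iota$. Then
$$\iota'^*\,y\,\pi_Z(a_\alpha^*a_\beta)\,\iota=Z_\alpha'^*\,Y\,Z_\beta.\tag{12}$$
Hence $y\mapsto Y$ is injective, and $\Psi[Z',Z](Y)=\iota'^*yP_0\iota=0$. If $y\neq0$, Lemma 5 shows that $Z$ and $Z'$ are similar. If $Z'=Z$, it shows that $Y$ commutes with $Z$, so $Y$ is a scalar. Thus the commutant of $\pi_Z$ is one dimensional. ∎

By (3), a matrix tuple of radius zero has $Z_\alpha=0$ for all long words. So every non-zero irreducible tuple has exactly one positive multiple of radius one. The representations $\pi_Z$ are therefore parametrized by the non-zero irreducible tuples modulo similarity and positive scalars. This parameter space does not depend on $q$.

The assumption of irreducibility can also be removed.

**6 Corollary.**

1. *A representation generated by a finite dimensional subspace invariant under the $a_i$ is a finite direct sum of representations $\pi_0$ and $\pi_Z$.*
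2. *A matrix tuple $Z$ on $E$ has a coherent representation if and only if there is an invariant subspace $E_0$, possibly zero, such that $Z|_{E_0}$ is a direct sum of irreducible tuples of radius one and the quotient tuple $Z''$ has radius less than one.*

**Proof.** (1) By the argument of (12), the commutant is finite dimensional. So the representation is a finite sum of irreducible ones. Each summand contains a non-zero finite dimensional invariant subspace, hence an irreducible one, and Theorem 1 applies.

(2) Suppose $E$ is embedded in a representation, and let $E_0$ be the sum of its irreducible subspaces of radius one. If $r(Z'')\ge1$, take an irreducible subspace of the space $E_1$ of Lemma 4. On it $\Psi$ annihilates $1$, by (8), so its radius is one. This contradicts $E_1\perp E_0$.

Conversely, let $\iota_0:E_0\to K$ be an injective eigenmap into a sum of peripheral representations. The operator $\Psi^{(s)}[a,Z]$ on $\mathcal B(E,K)$ is triangular. On the maps vanishing on $E_0$ it acts as $\Psi^{(s)}[a,Z'']$, which is invertible for $|s|\le1$. On the quotient $\mathcal B(E_0,K)$ it is invertible for $|s|<1$, and at $s=1$ it sends $\iota_0$ to $P_0\iota_0=0$.

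Hence $\iota_0$ has an extension $\iota$ with $\Psi[a,Z](\iota)=0$. Since $\Psi^{(q)}[a,Z]$ is invertible, (7) shows that $\iota$ is an eigenmap. Its direct sum with $W_{Z''}$, composed with the quotient map, is injective. ∎

Theorem 1 also holds for $\dim\mathcal H=\infty$. A bounded antilinear map $f\mapsto Z(f)$ into matrices vanishes on the complement of a finite dimensional subspace $\mathcal H_0$, and $r(Z)$ is computed on $\mathcal H_0$. For $f\perp\mathcal H_0$, the operator $a(f)$ annihilates the subspace generated from $\iota E$ by $a^\dagger(\mathcal H_0)$. The proofs then apply with all series formed over $\mathcal H_0$.

## 4. An equivariant form of Conjecture C

From now on $d\ge2$. By [JW, Proposition 7], $\mathcal E_{\mathcal H}(q)$ has a largest proper closed ideal, and $\mathcal O_{\mathcal H}(q)$ is the quotient by it. Put $\mathcal T(q)=\pi_0(\mathcal E_{\mathcal H}(q))$, and write $v(f)$ for the generators of $\mathcal T(0)$. The algebra $\mathcal T(0)$ contains the compact operators, and the quotient is the simple algebra $\mathcal O_d$ [Cun]. The group $U(\mathcal H)$ acts on all these algebras through its action on $f$. We denote the state given by $\Omega_\varphi$ by $\omega_\varphi$.

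That $\mathcal T(0)$ and $\mathcal T(q)$ are abstractly isomorphic is Kuzmin's theorem [Kuz]. What is added here is the list of properties below, and the proof does not use [Kuz].

**7 Theorem.** *There are isomorphisms $\eta_q:\mathcal T(0)\to\mathcal T(q)$, for $-1<q<1$, which induce isomorphisms $\mathcal O_d\to\mathcal O_{\mathcal H}(q)$ and have the following properties.*

1. *$\eta_q$ commutes with the action of $U(\mathcal H)$.*
2. *The map $q\mapsto\eta_q^{-1}(a(f))$ is continuously differentiable in norm.*
3. *$\omega_\varphi\circ\eta_q=\omega_\varphi$ for $\varphi=0$ and for all unit vectors $\varphi$.*
4. *$a^\dagger(f)=\rho\,u_q\,\eta_q(v^\dagger(f))$ for a $U(\mathcal H)$-invariant unitary $u_q\in\mathcal T(q)$.*

**Proof.** A dot denotes the derivative in $q$. On each space $\mathcal H^{\otimes n}$ put $\Lambda=G_n^{-1}\dot G_n$, and solve the linear equation
$$\dot U=\tfrac12U\Lambda,\qquad U(0)=1.$$
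With ordinary matrix adjoints, both $U^*U$ and $G_n$ solve $\dot M=\frac12(\Lambda^*M+M\Lambda)$ with $M(0)=1$. So they are equal, and we obtain a unitary $U(q):\mathcal F_q\to\mathcal F_0$. On each level it is a linear combination of permutations, so it commutes with $U(\mathcal H)$. Put
$$Z_i(q)=U(q)\,a_i\,U(q)^{-1}\in\mathcal B(\mathcal F_0).$$
We show that the C\*-algebra $\mathcal A(q)$ generated by $Z(q)$ does not depend on $q$.

*The differential equation.* As a linear map on tensors, $a_i^*$ is independent of $q$, and $\Lambda$ is symmetric in $\mathcal F_q$. Differentiating $Z_i^*$ and taking adjoints gives, on each level,
$$\dot Z_i=\tfrac12U[a_i,\Lambda]U^{-1}.$$
By (2), for any series $\kappa$ the operator $\kappa[a](1)$ acts on the $n$-th level as $(\kappa\Phi)_nG_n$. We have $\Lambda=-\dot\Phi_nG_n$, and $\dot\Phi=-\Phi\dot\Psi\Phi$ by Lemma 2(1). Therefore, on each level,
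$$\Lambda=\Phi[a](\Gamma),\qquad\Gamma=\dot\Psi[a](1).$$

Fix $0<s<1$. The norms $\|\dot G_n\|$ grow at most exponentially on $|q|\le s$. This follows from Cauchy's estimate and the bound $\|G_n\|\le2^n(1-|q|)^{-n}$ for complex $q$. Together with (3) it gives a constant $L$ such that
$$\|\Psi_n\|+\|\dot\Psi_n\|\le L^ns^{n(n-1)/2}\qquad(|q|\le s).\tag{13}$$
In particular $\Gamma$ is bounded. Summing (6) gives $[a_i,\Lambda]=\Phi^{(q)}[a](a_i\Gamma)$. This series converges in norm, since $r(a)\le1$. Hence, on each level,
$$\dot Z_i=\tfrac12\,\big(\Psi^{(q)}[Z]\big)^{-1}\big(Z_i\,\dot\Psi[Z](1)\big).\tag{14}$$

*Solving it inside a fixed algebra.* Fix $q_0$, and let $\mathcal X$ be the Banach space of elements of $\mathcal A(q_0)$ which lower the level by one. Consider the maps
$$(q,X)\mapsto\Psi^{(q)}[X]\in\mathcal B(\mathcal X),\qquad(q,X)\mapsto X_i\dot\Psi[X](1)\in\mathcal X$$
on $(-1,1)\times\mathcal X^d$. By (13) they are continuous, and locally Lipschitz in $X$. At $(q_0,Z(q_0))$ the first has an invertible value, because the series for the inverse preserves $\mathcal X$. By Picard's theorem, (14) has a $C^1$ solution $X(q)\in\mathcal X^d$ near $q_0$ with $X(q_0)=Z(q_0)$.

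To compare $X$ with $Z$, restrict to the sum of the first $m$ levels. For tuples which lower the level by one, the restriction of the right side of (14) depends only on the restricted tuple. All series become finite sums, and $\Psi^{(q)}[X]$ becomes unipotent. So the restrictions of $X(q)$ and $Z(q)$ solve the same smooth finite dimensional equation, and they coincide.

Thus $Z(q)=X(q)$ near $q_0$. This shows that $Z$ is $C^1$ in norm, and that $\mathcal A(q)\subset\mathcal A(q_0)$ for $q$ near $q_0$. For any $q_1$, the set $\{q:\mathcal A(q)\subset\mathcal A(q_1)\}$ is therefore non-empty, open and closed in $(-1,1)$. Hence all $\mathcal A(q)$ equal $\mathcal T(0)$.

*The properties.* The map $\eta_q(x)=U(q)^{-1}xU(q)$ is now an isomorphism satisfying (1) and (2). It preserves the compact operators. So the quotient of $\mathcal T(q)$ by the compacts is simple, and must be $\mathcal O_{\mathcal H}(q)$.

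The unitary $U$ fixes the vacuum, which gives (3) for $\varphi=0$. For $\|\varphi\|=1$ put
$$\xi_n=(q;q)_n^{-1/2}\varphi^{\otimes n},\qquad\zeta_m=m^{-1/2}(\xi_1+\dots+\xi_m).$$
Since $a(f)\xi_n=\langle f,\varphi\rangle(1-q^n)^{1/2}\xi_{n-1}$, we have $\|a(f)\zeta_m-\langle f,\varphi\rangle\zeta_m\|\to0$. So the vector states of the $\zeta_m$ converge to $\omega_\varphi$. The operator $U$ multiplies $\varphi^{\otimes n}$ by a positive number, so $U\xi_n=\varphi^{\otimes n}$ for every $q$. This proves (3).

Finally put $g=\sum_ia_i^*\eta_q(v(e_i))$. Then $a^\dagger(f)=g\,\eta_q(v^\dagger(f))$ and $gg^*=\rho^2$. Hence $u_q=(\rho+P_0)^{-1}(g+P_0)$ is an invariant co-isometry with $\rho u_q=g$. It preserves the finite dimensional levels, so it is unitary. ∎

Conjecture C, read in the Fock representation, asks for an isomorphism satisfying (4) with $u_q=1$. The argument above does not produce one.

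## 5. The limits $q\to\pm1$

We use the following facts from [JW, Lemma 3 and Propositions 13, 14]. For $|q|<1$ one has $\|a_i\|\le\sqrt2$. The algebra $\mathcal E_{\mathcal H}(1)$, whose definition includes the bound $\sum_ia_i^*a_i\le1$, is the algebra of continuous functions on the unit ball of $\mathcal H$.

In $\mathcal E_{\mathcal H}(-1)$ the elements $\frac12(a_k^*a_l^*+a_l^*a_k^*)$ are central. Their values in an irreducible representation form a symmetric matrix $\theta$. The matrices which occur are exactly those with *operator* norm at most one. Each belongs either to one irreducible representation, or to two which are exchanged by the parity automorphism $a_i\mapsto-a_i$. The coherent representations have $\operatorname{rank}\theta\le1$.

Let $\mathcal E^{\rm HS}_{\mathcal H}$ be the image of $\mathcal E_{\mathcal H}(-1)$ in the direct sum of the irreducible representations with
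$$\sum_{k,l}|\theta_{kl}|^2\le1.$$

**8 Theorem.** *Let $x$ be a polynomial in the $a_i$, the $a_i^*$ and $q$. For $|q|<1$, let $\|x\|_q$ be its norm in $\mathcal E_{\mathcal H}(q)$, in $\mathcal T(q)$, or in $\mathcal O_{\mathcal H}(q)$. In all three cases*
$$\lim_{q\uparrow1}\|x\|_q=\|x\|_{\mathcal E_{\mathcal H}(1)},\qquad\lim_{q\downarrow-1}\|x\|_q=\|x\|_{\mathcal E^{\rm HS}_{\mathcal H}}.$$

For example, $\sum_ia_i^{*2}a_i^2$ has norm $d$ in $\mathcal E_{\mathcal H}(-1)$, while its norm tends to $1$ as $q\downarrow-1$. So the field $\mathcal E_{\mathcal H}(q)$ is discontinuous at $-1$.

The reason is that near $q=-1$ the symmetric quadratic expressions in the generators almost satisfy (1), with the parameter $q^4$ close to $+1$. They therefore inherit the bound which must be imposed at $q=1$. The estimate behind that bound is the following variant of one in [JSW].

**9 Lemma.** *Let finitely many bounded operators $c_\mu$ satisfy*
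$$c_\nu c_\mu^*=(1-Q)\delta_{\mu\nu}+Q\,c_\mu^*c_\nu+R_{\nu\mu}$$
*with $0\le Q<1$. Then $\|\sum_\mu c_\mu^*c_\mu\|\le1+\|R\|/(1-Q)$, where $\|R\|$ is the norm of the operator matrix.*

**Proof.** The number $b=\|\sum c_\mu^*c_\mu\|$ is also the norm of the positive matrix $(c_\nu c_\mu^*)$. For any vectors $\xi_\mu$,
$$\Big|\sum_{\mu,\nu}\langle c_\mu\xi_\nu,c_\nu\xi_\mu\rangle\Big|\le\sum_{\mu,\nu}\|c_\mu\xi_\nu\|^2\le b\sum_\nu\|\xi_\nu\|^2.$$
Hence $b\le1-Q+Qb+\|R\|$. ∎

Choose a Hilbert–Schmidt orthonormal basis $(w^\mu)$ of the real symmetric $d\times d$ matrices, and put
$$c_\mu=\sum_{k,l}w^\mu_{kl}\,a_ka_l.$$
At $q=-1$ the values of the $c_\mu^*$ are the coordinates of $\theta$ in this basis. Below, $\varepsilon=1+q$. The $O$-terms refer to the norm of $\mathcal E_{\mathcal H}(q)$ as $q\downarrow-1$, with $d$ fixed.

**10 Lemma.** *We have*
$$[c_\nu,c_\mu^*]=(1-q^4)(\delta_{\mu\nu}-c_\mu^*c_\nu)+O(\varepsilon^2),\qquad[c_\mu,c_\nu]=O(\varepsilon).\tag{15}$$

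**Proof.** From (1) and the symmetry of $w^\mu$,
$$a_ic_\mu^*=(1-q^2)\sum_lw^\mu_{il}a_l^*+q^2c_\mu^*a_i.\tag{16}$$
Using this twice gives
$$c_\nu c_\mu^*=(1-q^2)\sum_{i,j,l}w^\nu_{ij}w^\mu_{il}\,(a_ja_l^*+q^2a_l^*a_j)+q^4c_\mu^*c_\nu.$$
The bracket equals $2\delta_{jl}+O(\varepsilon)$, and $2(1-q^2)=1-q^4+O(\varepsilon^2)$. This is the first formula.

Let $m=\max_{i,\mu}\|[a_i^*,c_\mu^*]\|$. By (16), $[a_i,c_\mu^*]$ is $\varepsilon$ times a polynomial. So the commutator of $c_\mu$ or $c_\mu^*$ with any fixed polynomial is $O(\varepsilon+m)$. It remains to show that $m=O(\varepsilon)$.

Write $a=a_i$, $c=c_\mu$ and $y=[a^*,c^*]$, and let braces denote anticommutators. Since $y^*=[c,a]$,
$$y^*y+yy^*=[c,\{a,y\}]-\{a,[c,y]\}.$$
Because $\{a,a^*\}=1-q+\varepsilon a^*a$, the element
$$\{a,y\}=[\{a,a^*\},c^*]-\{[a,c^*],a^*\}$$
is $\varepsilon$ times a polynomial. Its commutator with $c$ is therefore $\varepsilon\,O(\varepsilon+m)$. By (16) and the first formula of (15),
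$$[c,y]=[[c,a^*],c^*]+[a^*,[c,c^*]]=\varepsilon\,O(\varepsilon+m).$$
Hence $m^2\le C\varepsilon(\varepsilon+m)$ for a constant $C$, and so $m=O(\varepsilon)$. ∎

We also need approximate Fock vectors in a representation of the $q$-Cuntz algebra.

**11 Lemma.** *The peripheral coherent representation with $\varphi=e_1$ contains a vector $\chi$ with*
$$\|\chi\|^2=(q;q)_\infty,\qquad a_j\chi=\delta_{j2}\,(q;q)_\infty\,\Omega_\varphi.$$
*The corresponding state has $\omega(\rho^2)=(q;q)_\infty$, which tends to $0$ as $q\to\pm1$.*

**Proof.** By (1), $\|a_1^*\Omega_\varphi-\Omega_\varphi\|=0$. The vector $\psi=a_2^*\Omega_\varphi$ satisfies $\|\psi\|^2=1-q$ and $a_1\psi=q\psi$. For $j\ge2$ it satisfies $a_j\psi=(1-q)\delta_{j2}\Omega_\varphi$.

Let $\chi$ be the projection of $\psi$ onto $\ker a_1$. By Lemma 3 for one generator,
$$\chi=\sum_n\frac{(-1)^nq^{n(n-1)/2}\,q^n}{(q;q)_n}\,a_1^{*n}\psi.$$
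Compute $\langle\psi,\chi\rangle$ and $a_j\chi$ term by term. Euler's identity $\sum_n(-1)^nq^{n(n-1)/2}z^n/(q;q)_n=(z;q)_\infty$, at $z=q^2$, gives the stated values. Finally, $(q;q)_\infty\le1-q$ for $q\geq0$, and pairing consecutive factors gives $(q;q)_\infty\le2(1-q^4)$ for $q\le0$. ∎

**Proof of Theorem 8.** Take a sequence $q_n\to\pm1$ and a free ultrafilter. Let $\mathcal B_n$ be the chosen algebra at $q_n$, and let $\mathcal B$ be the ultraproduct. The generators define elements of $\mathcal B$ which satisfy the relations at $\pm1$. At $+1$ they also satisfy the required bound, by Lemma 9 with $R=0$.

We obtain a homomorphism $\sigma:\mathcal E_{\mathcal H}(\pm1)\to\mathcal B$ for which $\|\sigma(x)\|$ is the ultralimit of $\|x\|_{q_n}$. Its kernel is $U(\mathcal H)$-invariant. It suffices to identify this kernel.

*The point $+1$.* The kernel consists of the functions vanishing on a closed invariant subset $\Sigma$ of the ball. The vector $a_1^{*k}\chi$ is an eigenvector of $a_1^*a_1$ with eigenvalue $1-q^k$, and its squared norm is $(q;q)_k(q;q)_\infty$. In the corresponding state, $\sum_{j\ge2}a_j^*a_j$ has expectation
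$$q^{2k}(q^{k+1};q)_\infty\le\exp\big(-q^{k+1}/(1-q)\big).$$
Given $0<s<1$, choose $k_n$ with $q_n^{k_n}\to s$. The limit state shows that $\Sigma$ contains a point of norm $\sqrt{1-s}$. Hence $\Sigma$ is the whole ball, and $\sigma$ is injective.

*The point $-1$.* Let $\Sigma\subset\mathbb C^{d(d+1)/2}$ be the joint spectrum of the commuting normal elements $\sigma(c_\mu)$. Lemmas 9 and 10, with $Q=q^4$, give $\|\sum c_\mu^*c_\mu\|\le1+O(\varepsilon)$. So $\Sigma$ lies in the Euclidean unit ball. By Lemma 11 it contains $0$. We show that it is the whole ball.

Fix $z$ with $|z|<1$, and put
$$y_\mu=c_\mu-z_\mu,\qquad H=\sum_\mu y_\mu^*y_\mu.$$
Choose states $\omega_n$ on $\mathcal B_n$ with $\omega_n(H)=\min\operatorname{spec}H$. Such a state satisfies $\omega_n(y^*[H,y])\ge0$ for every $y$. We have the identity
$$\sum_\nu y_\nu^*[H,y_\nu]=\sum_{\mu,\nu}y_\nu^*[c_\mu^*,c_\nu]y_\mu+\tfrac12\sum_{\mu,\nu}[c_\mu,c_\nu]^*[c_\mu,c_\nu].$$
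The last sum is $O(\varepsilon^2)$. Inserting (15) and dividing by $1-q^4$, we find
$$\omega_n\Big(\sum_{\mu,\nu}y_\nu^*(\delta_{\mu\nu}-c_\mu^*c_\nu)y_\mu\Big)\le O(\varepsilon).$$
The limit state defines a probability measure $\lambda$ on $\Sigma$. It minimizes the expectation of $\sigma(H)$, so $\lambda$ is carried by the points of $\Sigma$ nearest to $z$. Moreover
$$\int(1-|\zeta|^2)\,|\zeta-z|^2\,d\lambda(\zeta)\le\int\big(|\zeta-z|^2-|\langle\zeta,\zeta-z\rangle|^2\big)\,d\lambda(\zeta)\le0.$$
If $\operatorname{dist}(z,\Sigma)<1-|z|$, then $|\zeta|<1$ on the support of $\lambda$, and the inequality forces $z\in\Sigma$. So the intersection of $\Sigma$ with the open ball is open. It is also relatively closed and non-empty. Hence $\Sigma$ is the closed ball.

It follows that every irreducible representation vanishing on $\ker\sigma$ has $\sum|\theta_{kl}|^2\le1$, and that every such $\theta$ occurs for at least one of them. Since $\ker\sigma$ is invariant under parity, all irreducible representations with such a $\theta$ vanish on it. Therefore $\mathcal E_{\mathcal H}(-1)/\ker\sigma=\mathcal E^{\rm HS}_{\mathcal H}$. ∎

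Following [JW], a family of states $\omega_q$ on $\mathcal E_{\mathcal H}(q)$, for $-1\le q\le1$, is a *continuous field of states* if $\omega_q(x)$ is continuous in $q$ for every polynomial $x$.

**12 Corollary.** *Every state of $\mathcal E_{\mathcal H}(1)$ belongs to a continuous field of states. A state of $\mathcal E_{\mathcal H}(-1)$ belongs to one if and only if it factors through $\mathcal E^{\rm HS}_{\mathcal H}$. For $|q|<1$ the states of the field can be chosen on $\mathcal O_{\mathcal H}(q)$.*

**Proof.** Necessity follows from $|\omega_{-1}(x)|\le\lim_{q\downarrow-1}\|x\|_q$.

For sufficiency put $\mathcal B_q=\mathcal O_{\mathcal H}(q)$ for $|q|<1$, and put $\mathcal B_1=\mathcal E_{\mathcal H}(1)$, $\mathcal B_{-1}=\mathcal E^{\rm HS}_{\mathcal H}$. By Theorems 7(2) and 8, the norm of every polynomial in $\mathcal B_q$ is continuous on $[-1,1]$. So is the largest spectral value of every self-adjoint polynomial.

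Enumerate the words in the $a_i/\sqrt2$ and their adjoints as $x_1,x_2,\dots$. The map $\omega\mapsto(2^{-k}\omega(x_k))_k$ identifies the state space of $\mathcal B_q$ with a compact convex subset $S_q$ of a fixed compact set in $\ell^2$. At each finitely supported functional, the support function of $S_q$ is the largest spectral value of a self-adjoint polynomial. Hence $S_q$ is continuous in the Hausdorff metric. The point of $S_q$ nearest to the given state then depends continuously on $q$, and it is the required field. ∎

Thus the answer to the question of [JW] depends on the representation. Every state of an irreducible representation with $\sum|\theta_{kl}|^2\le1$ extends to a continuous field, whatever the rank of $\theta$. No state of the remaining irreducible representations does. The simplest excluded example has $d=2$, with $a_1$ and $a_2$ two different Pauli matrices.
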